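\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tin}{\Theta_d^{\mathrm{int}}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\uNat}{\underline{\mathrm{Nat}}}
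\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mk}{Mk}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Def}{Def}

\title{\sc Delooping the $\Theta_d$-totalization of a multiplicative $d$-operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Dwyer--Hess and Turchin proved that the totalization of a reduced multiplicative non-symmetric operad is the double loop space of its space of multiplications. This explains the $E_2$-structure in the Deligne conjecture. We prove the corresponding theorem for Batanin $d$-operads, for every $d\ge 1$. A homotopy multiplication $\one\to\cO$ makes a $d$-operad $\cO$ a functor on Joyal's category $\Theta_d$, and its totalization $\Tot\cO$ is an $E_{d+1}$-algebra. If $\cO$ is reduced, there is an equivalence of $E_{d+1}$-algebras
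$$\Tot\cO\simeq\Omega^{d+1}\Map(\one,\cO).$$
For arbitrary $\cO$, the two sides are related by two explicit fibre sequences.

As applications, the $\Theta_d$-Hochschild complex of a weak dg $d$-category is an $E_{d+1}$-algebra, and a truncation of it is the tangent complex of the space of $d$-category structures. We also obtain a $\Theta_d$-model for the space of long $d$-dimensional knots modulo immersions, analogous to Sinha's cosimplicial model.
}\end{center}}

\section*{\sc Introduction}

\subsection{}
Let $\cO$ be a non-symmetric operad with a map from the terminal operad $\one$. Its components form a cosimplicial object, whose totalization is an $E_2$-algebra by McClure and Smith [MS]. For the endomorphism operad of an associative algebra, this is the Deligne conjecture. Dwyer--Hess [DH] and Turchin [Tu] found the reason for this structure: if $\cO(0)$ and $\cO(1)$ are contractible spaces, then
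\begin{equation}\label{dht}
\Tot\cO\simeq\Omega^2\Map(\one,\cO).
\end{equation}
Thus the Hochschild object is the double loop space of the space of all multiplications. Batanin and De Leger [BDL, Th.~12.1] gave a categorical proof, in the form of two fibre sequences valid for any $\cO$.

For $d$-categories, non-symmetric operads are replaced by Batanin $d$-operads [Ba1, Ba2], and $\Delta$ is replaced by $\Theta_d$. Panero and Shoikhet [PS] defined a Hochschild complex of a dg bicategory as a $\Theta_2$-totalization, in order to study deformations of monoidal categories. Shoikhet [Sh] constructed a $\Theta_d$-colored $(d+1)$-operad $\mathbf{seq}_d$, extending Tamarkin's 2-operad [Ta]. He announced that it acts on every $d$-operad with a strict multiplication, which would make the $\Theta_d$-totalization an $E_{d+1}$-algebra. The purpose of such a structure is to control deformations of $d$-categories. For this one needs to know how the totalization is related to the space of multiplications, that is, one needs \eqref{dht} in dimension $d$. This is what we prove here.

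\subsection{}
Formula \eqref{dht} has been extended in two other directions. Boavida de Brito--Weiss [BW] and Ducoulombier--Turchin [DT] obtained $(d+1)$-fold deloopings by spaces of maps of \emph{symmetric} operads out of $E_d$. De Leger and Grego [DG] treated hyperoperads. For a single $E_d$-algebra, the $E_{d+1}$-structure on the center and the fibre sequence relating it to the tangent complex are due to Lurie [L2, Sect.~5.3, 7.3] and Francis [F].

The results on $E_d$ concern $d$-categories with a single $k$-morphism for each $k<d$. A general $d$-operad does not come from a symmetric operad: its component at a tree depends on the whole tree, and not only on the number of tips. This is already so for the endomorphism operad of a monoidal category.

\subsection{}
In this paper a $d$-operad is $(d-1)$-terminal, and it need not be pruned; see the Appendix. It has one component $\cO(T)$ for each $d$-level tree $T$, that is, for each object of $\Theta_d$. The \emph{degenerate} trees, those without vertices at level $d$, form the subcategory $\Theta_{d-1}$. We write $D$ for the linear tree of height $d$, so that $\cO(D)$ is the monoid of unary operations. A \emph{multiplication} on $\cO$ is a point $m$ of the derived mapping space $\Map(\one,\cO)$. It need not be a strict map.

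We show that $m$ extends $T\mapsto\cO(T)$ to a functor $\cO^\bullet$ on $\Theta_d$. Taking homotopy limits, put
$$
\Tot\cO=\lim_{\Theta_d}\cO^\bullet,\qquad
\Tot'\cO=\fib\Big(\lim_{\Theta_d}\cO^\bullet\longrightarrow\lim_{\Theta_{d-1}}\cO^\bullet\Big).
$$
The base points are given by $m$. Our main result is:

\vspace{2mm}
\noindent{\sc Theorem 1.} {\it Let $d\ge1$, and let $\cO$ be a $d$-operad in spaces with a multiplication $m$. Then $\Tot\cO$ is naturally an $E_{d+1}$-algebra, and there is a natural fibre sequence
$$
\Omega^{d+1}\Map(\one,\cO)\longrightarrow\Tot'\cO\longrightarrow\Omega^d\cO(D).
$$
The induced map $\Omega^{d+1}\Map(\one,\cO)\to\Tot\cO$ is a map of $E_{d+1}$-algebras. In particular, if $\cO$ is reduced, meaning that $\cO(T)$ is contractible for $T=D$ and for all degenerate $T$, then
$$
\Tot\cO\simeq\Omega^{d+1}\Map(\one,\cO)\quad\text{as $E_{d+1}$-algebras.}
$$}

Next we pass to complexes over a field $\kk$. As in [Sh], a \emph{weak dg $d$-category} $C$ is an algebra over a contractible dg $d$-operad. It gives a multiplication on the endomorphism $d$-operad $\End_C$, and we put $\Hoch_d(C)=\Tot\End_C$.

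\vspace{2mm}
\noindent{\sc Theorem 2.} {\it
\begin{itemize}
\item[(i)] Let $\cV$ be a symmetric monoidal $\infty$-category with small limits, and let $\cO$ be a $d$-operad in $\cV$ with a multiplication $m$. Then $\Tot\cO$ is naturally an $E_{d+1}$-algebra in $\cV$. In particular, $\Hoch_d(C)$ is an $E_{d+1}$-algebra for every weak dg $d$-category $C$.
\item[(ii)] Let $\cV$ be the derived category of $\kk$, and let $\mathfrak t$ be the tangent spectrum of the functor of deformations of $m$. There is a fibre sequence
$$
\mathfrak t[-d-1]\longrightarrow\Tot'\cO\longrightarrow\cO(D)[-d].
$$
\end{itemize}}

Thus the first order deformations of a weak dg $d$-category structure are classified by $H^{d+1}$ of the truncated Hochschild complex $\fib(\Tot'\cO\to\cO(D)[-d])$, where $\cO=\End_C$, and the obstructions lie in $H^{d+2}$. There is no restriction on the characteristic.

The last application is a $d$-dimensional analogue of Sinha's model for long knots [Si]. Models by infinitesimal bimodules over $E_d$ were known [AT].

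\vspace{2mm}
\noindent{\sc Theorem 3.} {\it Let $P$ be a symmetric operad in spaces with $P(0)\simeq P(1)\simeq *$. A map $E_d\to P$ defines a functor $T\mapsto P(|T|)$ on $\Theta_d$, where $|T|$ is the set of tips of $T$, and the homotopy limit of this functor is $\Omega^{d+1}\Map(E_d,P)$. For the standard map $E_d\to E_n$ with $n\ge d+3$, the limit is the space of long embeddings $\mathbb R^d\to\mathbb R^n$ modulo immersions.}

\subsection{}
The proof uses no resolution of the terminal operad. A multiplication gives a forgetful functor $U$ from $\cO$-algebras to Segal $\Theta_d$-spaces. By Rezk's theorem [R], the endomorphisms of $U$ form a monoidal Segal $\Theta_d$-space $Z$. We show that $\Tot\cO$ is the space of $d$-morphisms of $Z$ from the identity $(d-1)$-morphism of the unit to itself. This gives the $E_{d+1}$-structure. We then show that the part of $Z$ which is trivial on $(d-1)$-skeleta is a \emph{constant} $\Theta_d$-space. On this part, taking $d$-fold endomorphisms is the same as taking $d$-fold loops, which gives $d$ of the deloopings. The last one comes from regarding an automorphism of $U$ as a loop of multiplications.

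The first two steps rest on one combinatorial statement, Key-lemma \ref{key}: a localization of the category of pasting diagrams in $T$ with one marked $d$-cell is the poset of subdiagrams of $T$. This poset plays the role of the twisted cell categories used for the Quillen cohomology of higher categories by Harpaz--Nuiten--Prasma [HNP] and Kositsyn [Ko].

Our arguments are independent of the theorems of [Sh]. We do not construct an action of $\mathbf{seq}_d$ itself, and our $E_{d+1}$-structure is not given by explicit formulas.

\subsection{\sc Organisation of the paper}
Section 1 recalls Segal $\Theta_d$-spaces and attaches a theory to a $d$-operad. Section 2 contains the combinatorics. In Section 3 we construct $\cO^\bullet$ and the $E_{d+1}$-structure, and in Section 4 we prove Theorem 1. A comparison of mapping spaces, Proposition \ref{ff}, is stated in Section 1 and proved in Section 5. Theorems 2 and 3 are proved in Section 6. The Appendix fixes our conventions on $d$-operads.

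\subsection{\sc Notations}
We denote by $\cS$ the $\infty$-category of spaces. Limits, fibres and localizations are taken in the $\infty$-categorical sense. For a Reedy fibrant functor on $\Theta_d$, our $\Tot$ is computed by the totalization over Joyal's cells used in [Sh], since these cells form a Reedy cofibrant diagram of contractible spaces.

Restriction along a localization functor is fully faithful, so it does not change limits. We also use the fact that $\Nat(F,G)$ is the limit of the spaces $\Map(F(b),G(b'))$ over the twisted arrows $b\to b'$ [GHN, Sect.~5].

\section{\sc Segal $\Theta_d$-spaces and the theory of a $d$-operad}

\subsection{\sc The category $\Theta_d$}
We regard $\Theta_d$ as a full subcategory of strict $d$-categories; see [Be] and [R]. The only object of $\Theta_0$ is a point. An object $T=[n](T_1,\dots,T_n)$ of $\Theta_d$, where $T_b\in\Theta_{d-1}$, has objects $0,\dots,n$, and
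$$
T(x,y)=T_{x+1}\times\dots\times T_y\quad\text{for }x\le y.
$$
We call the $T_b$ its \emph{segments}. The $d$-category $T$ is free on a globular set $T^*$. The $d$-dimensional elements of $T^*$ are the \emph{tips} of $T$, and they form the set $|T|$. The globes are $D_0=[0]$ and $D_k=[1](D_{k-1})$, and $D=D_d$. The category $\Theta_d$ has the terminal object $[0]$, and its only isomorphisms are the identities.

A map in $\Theta_d$ is \emph{inert} if it comes from a map of globular sets. Inert maps are injective, and they form a subcategory $\Tin$. Each map factors uniquely as an \emph{active} map followed by an inert one.

A \emph{cell} of a $d$-category $X$ is a map $D\to X$, that is, a $d$-morphism, possibly an identity. A cell $c$ of $T$ factors as an active map $D\to T_c$ followed by an inert inclusion $T_c\subset T$. This gives a bijection between the cells and the inert subobjects of $T$. The \emph{total cell} is the one with $T_c=T$. A cell $c$ is determined by its source and target, and it is an identity if and only if $T_c$ is degenerate.

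Let $\sk X\subset X$ be obtained by removing the non-identity $d$-morphisms, and put $\partial D=\sk D$.

\subsection{\sc Segal spaces}\label{segal}
A \emph{cellular space} is a functor $\Theta_d^\op\to\cS$. We identify a strict $d$-category with its nerve, and write $\Fun(X,Y)$ for the internal Hom of cellular spaces. A presheaf $Y$ on $\Theta_d$ or on $\Tin$ is \emph{Segal} if $Y(T)$ is the limit of the spaces $Y(D_k)$ over the inert maps $D_k\to T$, for all $T$. No completeness condition is imposed. Let $\Seg_d$ be the $\infty$-category of Segal cellular spaces. We use two known facts.
\begin{itemize}
\item[(S1)] The free Segal cellular space on a globular set is the free strict $d$-category on it [CH, Sect.~8].
\item[(S2)] If $Y$ is Segal, then so is $\Fun(X,Y)$ for every $X$ [R]. Consequently, $\Fun(-,Y)$ takes colimits in $\Seg_d$ to limits.
\end{itemize}

\begin{remark}
Rezk's final statement includes completeness, but (S2) follows from the same argument. By [R, Sect.~6], $\Fun(X,Y)$ satisfies the Segal condition at the first level, and it is enough to consider $X=[1](B)$. The decomposition
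$$
[1](A)\times[1](B)=[2](A,B)\amalg_{[1](A\times B)}[2](B,A)
$$
shows that the Hom objects of $\Fun([1](B),Y)$ have the form $Y_1\times_{\Fun(B,Y_2)}Y_3$, where the $Y_r$ are Hom objects of $Y$. They are Segal by induction on $d$.
\end{remark}

For a pointed cellular space $Z$, put
$$
\omega Z=\fib\big(Z(D)\to\Map(\partial D,Z)\big),
$$
the fibre being taken over the constant map. The functor $\omega$ preserves limits. If $Z$ is Segal, then
$$
([n],R)\longmapsto\fib\big(Z([n](R,\dots,R))\to Z([0])^{n+1}\big)
$$
is a monoid in $\Seg_{d-1}$, the monoid of endomorphisms of the base point. Repeating this $d$ times, we get a $d$-fold monoid with underlying space $\omega Z$. By Dunn additivity [L2, Th.~5.1.2.2] it is an $E_d$-algebra. The construction preserves products. Hence $\omega Z$ is an $E_{d+1}$-algebra when $Z$ is a monoid in $\Seg_d$, pointed by its unit.

A constant cellular space with value $K$ is Segal. For it, each step of the construction is the \v Cech nerve of the base point, so the result is $\Omega^dK$ with its usual $E_d$-structure.

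\subsection{\sc The theory of a $d$-operad}\label{theory}
Let $\cO$ be a simplicial $d$-operad. Following Berger [Be], define a simplicial category $\Theta[\cO]$ with the same objects as $\Theta_d$ and with
\begin{equation}\label{theoryhom}
\Theta[\cO](S,T)=\coprod_{\phi\colon S\to T}\ \prod_{i\in|S|}\cO(T_{\phi(i)}).
\end{equation}
To compose $(\phi,(a_i))$ with $(\psi\colon T\to R,(b_j))$, one composes each $a_i$ with the $b_j$, $j\in|T_{\phi(i)}|$, along the active map $T_{\phi(i)}\to R_{\psi\phi(i)}$. The operadic unit and the projection give functors
$$
\Tin\longrightarrow\Theta[\cO]\longrightarrow\Theta_d,
$$
and $\Theta[\one]=\Theta_d$. The construction preserves weak equivalences, so it is defined on the $\infty$-category $\Op(\cS)$ of $d$-operads in spaces.

\begin{prop}\label{ff}
For $\cP,\cO\in\Op(\cS)$, this construction identifies $\Map(\cP,\cO)$ with the space of functors of $\infty$-categories $\Theta[\cP]\to\Theta[\cO]$ under $\Tin$ and over $\Theta_d$.
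\end{prop}

The proof is given in Section \ref{proofff}.

Let $\Alg(\cO)$ be the $\infty$-category of presheaves on $\Theta[\cO]$ whose restriction to $\Tin$ is Segal. By \eqref{theoryhom}, it contains the representable presheaves $h_T$. A multiplication $m$ gives a section $s\colon\Theta_d\to\Theta[\cO]$ under $\Tin$, and so a functor
$$
U=s^*\colon\Alg(\cO)\longrightarrow\Seg_d.
$$
It has a left adjoint $F$, and $F(T)=h_T$ by the Yoneda lemma. Put
$$
M_T=UF(T),\qquad\text{so that}\qquad M_T(S)=\Theta[\cO](S,T).
$$
The unit of the adjunction is a transformation $\eta\colon y\to M$, where $y\colon\Theta_d\to\Seg_d$ is the Yoneda embedding.

By \eqref{theoryhom}, $M_T$ has the same sets of $k$-morphisms as $T$ for $k<d$, and $M_T(D)=\coprod_c\cO(T_c)$. Hence, for a cell $c$ of $T$,
\begin{equation}\label{parallel}
\{\text{cells of $M_T$ with the same boundary as }\eta(c)\}\simeq\cO(T_c).
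\end{equation}
If $g\colon T\to T'$ is inert, then $s(g)$ consists of operadic units. So $M_T\to M_{T'}$ induces an equivalence between the spaces \eqref{parallel} for $c$ and for $g(c)$.

\section{\sc Marked diagrams}

\subsection{\sc Split $d$-categories}
To argue by induction on $d$, we need a class of $d$-categories which contains $\Theta_d$ and is closed under products and passage to Hom objects.

\begin{defn}
The only \emph{split} $0$-category is a point. For $d\ge1$, a strict $d$-category $X$ is \emph{split} if:
\begin{itemize}
\item[(1)] the relation $x\le y$, defined by $X(x,y)\ne\varnothing$, is a partial order on the objects;
\item[(2)] $X(x,y)$ is a split $(d-1)$-category for $x\le y$;
\item[(3)] the composition $X(x,y)\times X(y,z)\to X(x,z)$ is an isomorphism for $x\le y\le z$.
\end{itemize}
\end{defn}

Finite products of split $d$-categories are split. By induction, $T$ and $\sk T$ are split for $T\in\Theta_d$. Condition (3) implies that $X(x,x)$ is a point. It also gives projections
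$$
\pr\colon X(x',y')\cong X(x',x)\times X(x,y)\times X(y,y')\longrightarrow X(x,y)
$$
for $x'\le x\le y\le y'$.

A cell of $X$ is a triple $c=(x,y,\bar c)$, where $\bar c$ is a cell of $X(x,y)$. Define recursively
$$
(x,y,\bar c)\le(x',y',\bar c')\quad\Longleftrightarrow\quad x'\le x\le y\le y'\ \text{ and }\ \bar c\le\pr(\bar c').
$$
A functor between split $d$-categories commutes with the projections, so by induction it preserves this relation. Applying this to $\pr$ itself, we see that the relation is a partial order. Denote the poset of cells by $P(X)$.

Again by induction, $P$ preserves finite products, and for $T\in\Theta_d$ one has $c\le c'$ if and only if $T_c\subset T_{c'}$. The total cell is the greatest element of $P(T)$. The poset $P(\sk T)$ is the subposet of those $c$ for which $T_c$ is degenerate.

\subsection{\sc The Key-lemma}
A \emph{marked diagram} in $X$ is a triple $(S,i,\phi)$, where $S\in\Theta_d$, $i\in|S|$ and $\phi\colon S\to X$. For each tip $i$ there is a unique map $S\to D$ taking $i$ to the top cell, and these are all the maps $S\to D$ which do not factor through $\partial D$. Indeed, such a map chooses one segment $S_a$, the \emph{marked segment}, and a map $S_a\to D_{d-1}$ of the same kind. (For $d=0$ the point has one tip and empty boundary.)

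Thus the marked diagrams form a full subcategory
$$
\Mk(X)\subset\Theta_d/(X\times D).
$$
A morphism $f\colon(S,i,\phi)\to(S',i',\phi')$ satisfies $f(i)\ge i'$ in $P(S')$. We call it \emph{tight} if $f(i)=i'$. For split $X$ we get a functor
$$
p\colon\Mk(X)\longrightarrow P(X)^\op,\qquad p(S,i,\phi)=\phi(i),
$$
which is natural in $X$.

\begin{klemma}\label{key}
For a split $d$-category $X$, the functor $p$ is the localization of $\Mk(X)$ at the tight morphisms.
\end{klemma}

For $d=1$, a marked diagram is a chain in a poset with one marked link, and $p$ gives the interval spanned by this link. If $c$ is a smaller interval, we can insert its two ends into the marked link. The proof extends this operation to all $d$.

\begin{proof}
{\it Step 1: images.} Let $Y$ be split, let $S\in\Theta_d$, and let $\psi\colon S\to Y$. We claim that $\psi$ factors as $S\to\bar S\subset Y$, where $\bar S\in\Theta_d$ and $S\to\bar S$ has a section. In particular, $\bar S$ is the image of $\psi$.

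The map $\psi$ consists of a chain $y_0\le\dots\le y_n$ and maps $\psi_b\colon S_b\to Y(y_{b-1},y_b)$. To obtain $\bar S$, delete the segments with $y_{b-1}=y_b$, and replace every other segment by the image of $\psi_b$, which exists by induction. The map $\bar S\to Y$ is injective by condition (3). A section of $S\to\bar S$ is given by the sections on the remaining segments and by constant maps to the deleted ones.

Take $Y=X\times D$, and suppose that $\psi$ is a marked diagram. The marked segment is not deleted at any level. So $\bar S$ is marked, and $S\to\bar S$ is tight. Let $Q\subset\Mk(X)$ be the poset of those marked diagrams which are subobjects of $X\times D$. We have shown that $Q$ is reflective, with tight units.

An inclusion $S\subset S'$ in $Q$ is tight if and only if $p(S)=p(S')$, because the marked tip of $S$ is the cell $(p(S),\id)$ of $X\times D$. In particular, the reflection preserves tight morphisms. It is therefore enough to prove the statement for $p\colon Q\to P(X)^\op$.

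\vspace{1mm}
{\it Step 2: refinement.} Let $S\in Q$ and $c\le p(S)$. We claim that among the $S'\in Q$ with $S\subset S'$ and $p(S')=c$ there is a least one, which we denote by $S^c$.

For $d=0$ there is nothing to prove. Let $d\ge1$, and write $p(S)=(x',y',\bar c')$ and $c=(x,y,\bar c)$. The marked segment of $S$ goes from the object $(x',0)$ to the object $(y',1)$. It is a subobject
$$
S_a\subset X(x',x)\times\big(X(x,y)\times D_{d-1}\big)\times X(y,y').
$$
Let $A$, $B$, $C$ be its images in the three factors. By Step 1 they belong to $\Theta_{d-1}$, and $B$ is a marked diagram in $X(x,y)$ with $p(B)=\pr(\bar c')\ge\bar c$. By induction, $B^{\bar c}$ exists. Define $S^c$ by replacing the marked segment of $S$ with
$$
(x',0)\xrightarrow{\ A\ }(x,0)\xrightarrow{\ B^{\bar c}\ }(y,1)\xrightarrow{\ C\ }(y',1),
$$
where the first segment is omitted if $x'=x$, and the last one if $y=y'$. Then $S^c\in Q$, $S\subset S^c$ and $p(S^c)=c$.

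Suppose that $S\subset S'$ and $p(S')=c$. Then $S'$ contains the four objects displayed above, and its marked segment $B'$ goes from $(x,0)$ to $(y,1)$. The Hom object of $S'$ from $(x',0)$ to $(y',1)$ is a product $A'\times B'\times C'$ of subobjects of the three factors, and it contains $S_a$. Hence $A\subset A'$, $B\subset B'$ and $C\subset C'$. Since $p(B')=\bar c$, induction gives $B^{\bar c}\subset B'$. So $S'$ contains all the segments of $S^c$, and $S^c\subset S'$.

\vspace{1mm}
{\it Step 3: localization.} The fibre $Q_c=p^{-1}(c)$ has the least element $(c,\id)\colon D\to X\times D$, so it is contractible. The comma category $p/c$ is the poset $\{S\in Q\mid p(S)\ge c\}$. By Step 2, the inclusion $Q_c\subset p/c$ has a left adjoint, so it is cofinal. For a functor $N$ from $Q$ to a cocomplete $\infty$-category, the left Kan extension is therefore
$$
(p_!N)(c)\simeq\operatorname*{colim}_{Q_c}N.
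$$
If $N$ inverts the tight morphisms, this colimit is $N(S)$ for any $S\in Q_c$. So the unit $N\to p^*p_!N$ is an equivalence for such $N$, and the counit $p_!p^*\to\id$ is an equivalence. Thus $p^*$ is fully faithful, and its image consists of the functors which invert the tight morphisms. Since $p$ is surjective on objects, the Yoneda embedding gives the same statement for an arbitrary target.
\end{proof}

\subsection{\sc Recovering $\Theta_d$}
Let $\cC\to\Theta_d$ be the cocartesian fibration with fibres $\Mk(T)^\op$. An object of $\cC$ is a marked diagram $(S,i,\phi\colon S\to T)$. A morphism from it to $(S',i',\phi'\colon S'\to T')$ is a pair
$$
f\colon S'\to S,\quad g\colon T\to T',\qquad\text{with }\ \phi'=g\phi f\ \text{ and }\ f(i')\ge i.
$$
Let $\cC^{\sk}\subset\cC$ be the full subcategory with fibres $\Mk(\sk T)^\op$. Define
$$
\rho\colon\cC\longrightarrow\Theta_d,\qquad\rho(S,i,\phi)=T_{\phi(i)},
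$$
with $\rho(f,g)$ the restriction of $g$.

\begin{prop}\label{global}
The functor $\rho$ is the localization of $\cC$ at the morphisms $(f,g)$ with $f$ tight and $g$ inert. It restricts to a localization $\cC^{\sk}\to\Theta_{d-1}$.
\end{prop}

\begin{proof}
Let $\mathcal D\to\Theta_d$ be the cocartesian fibration with fibres $P(T)$. By Key-lemma \ref{key}, the map of cocartesian fibrations $\cC\to\mathcal D$ is a localization on each fibre. Hence it is the localization at the morphisms $(f,\id)$ with $f$ tight [Hi, Sect.~2.1].

A map $g\colon R\to T$ factors through $T_c$ exactly when it takes the total cell of $R$ to a cell $\le c$. So the functor $\mathcal D\to\Theta_d$, $(T,c)\mapsto T_c$, has the fully faithful left adjoint $R\mapsto(R,\text{total cell})$. It is therefore the localization at the counits $(T_c,\text{total cell})\to(T,c)$. These are images of morphisms $(\id_D,g)$ with $g$ inert. Since $\rho$ inverts all the morphisms named in the statement, the first claim follows.

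The same argument, applied to the split $d$-categories $\sk T$ and to degenerate $R$, gives the second claim.
\end{proof}

\subsection{\sc Extending maps from $X\times\partial D$}
For a marked tree $(S,i)$, put $S^\circ=S\times_D\partial D$. This is the sub-$d$-category of $S$ whose cells do not involve the tip $i$. It is free on the globular set $S^*\setminus\{i\}$.

Let $B$ be a small category, let $X$ be a $B$-diagram of strict $d$-categories, and let $Y$ be a $B$-diagram in $\Seg_d$. Let $\cC_X\to B$ be the cocartesian fibration with fibres $\Mk(X_b)^\op$. For a map of diagrams $u\colon X\times\partial D\to Y$, define $N_u\colon\cC_X\to\cS$ by
$$
N_u(b,S,i,\phi)=\fib\big(\Map(S,Y_b)\to\Map(S^\circ,Y_b)\big).
$$
The fibre is taken over the composite $S^\circ\to X_b\times\partial D\to Y_b$.

\begin{lemma}\label{ext}
The following statements hold.
\begin{itemize}
\item[(1)] The space of extensions of $u$ to $X\times D$ is $\lim_{\cC_X}N_u$, naturally in $X$ and $Y$.
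\item[(2)] Restriction to the tip $i$ identifies $N_u(b,S,i,\phi)$ with the space of cells of $Y_b$ whose boundary is the composite $\partial D\to S^\circ\to Y_b$. In particular, $N_u$ inverts the tight morphisms in each fibre.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The diagram $X\times D$ is a presheaf on $\Theta_d\times B^\op$. So it is the colimit of the representable presheaves $S\times B(b,-)$, indexed by all the maps $S\to X_b\times D$. Colimits of presheaves are stable under pullback. Hence $X\times\partial D$ is the colimit of the presheaves $(S\times_D\partial D)\times B(b,-)$ over the same category. The space of extensions is then the limit of the fibres of
$$
\Map(S,Y_b)\to\Map(S\times_D\partial D,Y_b)
$$
over the opposite category.

If $S\to D$ factors through $\partial D$, this fibre is a point. Such an $S$ receives no map over $D$ from a marked tree. So the diagram of fibres is right Kan extended from $\cC_X$, and its limit can be computed on $\cC_X$.

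(2) The globular set $S^*$ is obtained from $S^*\setminus\{i\}$ by attaching one $d$-dimensional element. By (S1), $S=S^\circ\amalg_{\partial D}D$ in $\Seg_d$. Mapping this pushout to $Y_b$ gives the claim.
\end{proof}

\section{\sc The totalization and its $E_{d+1}$-structure}

Fix $\cO\in\Op(\cS)$ and a multiplication $m$, and keep the notation of Section \ref{theory}. For two $\Theta_d$-diagrams $X,Y$ of cellular spaces, define a cellular space $\uNat(X,Y)$ by
$$
\uNat(X,Y)(R)=\Nat(X\times R,Y).
$$
It is the limit of the cellular spaces $\Fun(X_T,Y_{T'})$ over the twisted arrows $T\to T'$. Put
$$
Z=\uNat(y,M),\qquad Z^{\sk}=\uNat(\sk y,M),
$$
both pointed by $\eta$. They are Segal by (S2).

\subsection{\sc The functor $\cO^\bullet$}

\begin{prop}\label{cocell}
There is a functor $\cO^\bullet\colon\Theta_d\to\cS$ with $\cO^\bullet(T)\simeq\cO(T)$, and there are equivalences
$$
\omega Z\simeq\lim_{\Theta_d}\cO^\bullet,\qquad\omega Z^{\sk}\simeq\lim_{\Theta_{d-1}}\cO^\bullet,
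$$
compatible with restriction. All these data are natural in $(\cO,m)$.
\end{prop}

\begin{proof}
Let $u$ be the composite of the projection $y\times\partial D\to y$ with $\eta$. By definition, $\omega Z$ is the space of extensions of $u$ to $y\times D$. By Lemma \ref{ext}(1),
$$
\omega Z\simeq\lim_{\cC}N_u,\qquad\omega Z^{\sk}\simeq\lim_{\cC^{\sk}}N_u.
$$
By Lemma \ref{ext}(2) and \eqref{parallel}, we have $N_u(S,i,\phi)\simeq\cO(T_{\phi(i)})$, and $N_u$ inverts $(f,g)$ when $f$ is tight and $g$ is inert. By Proposition \ref{global}, $N_u\simeq\cO^\bullet\circ\rho$ for a unique functor $\cO^\bullet$, and the two limits are as stated. Naturality follows from that of $M$ and $\eta$, since $\rho^*$ is fully faithful.
\end{proof}

\begin{remark}\label{formulas}
The functor $\cO^\bullet$ is given by the expected formulas. An active map $g\colon T\to T'$ is $\rho(\id_D,g)$. It acts by substituting the components of $m$ into all the tips of an operation.

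For an inert map $T=T'_c\subset T'$, choose a marked diagram $(S,i,\phi)$ in $T'$ with $\phi$ active and $\phi(i)=c$. One is given by Step 2 of Key-lemma \ref{key}, applied to the total cell. The inert map is $\rho(f,\id)$, where $f$ is the total cell of $S$. It acts by inserting an operation into $m(S)$ at the tip $i$, with components of $m$ at the other tips. For $d=1$ and strict $m$, this is the cosimplicial space of [MS].
\end{remark}

\subsection{\sc Endomorphisms of the forgetful functor}

\begin{prop}\label{center}
The Segal space $Z$ is the endomorphism object of the functor $U$. In particular, it is a monoid in $\Seg_d$ with unit $\eta$, and $\Tot\cO\simeq\omega Z$ is an $E_{d+1}$-algebra, naturally in $(\cO,m)$.
\end{prop}

\begin{proof}
The $\infty$-category $\Seg_d$ acts by products on the functors $\Alg(\cO)\to\Seg_d$. For $X\in\Seg_d$ we have
\begin{align*}
\Nat(X\times U,U)&\simeq\Nat\big(U,\Fun(X,U)\big)\simeq\Nat\big(\id,\Fun(X,UF)\big)\\
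&\simeq\Nat\big(y,\Fun(X,M)\big)\simeq\Map(X,Z).
\end{align*}
The first equivalence uses (S2), and the second comes from the adjunction between $F$ and $U$. The third holds because $\Theta_d$ is dense in $\Seg_d$, so that the identity functor is the left Kan extension of $y$ along $y$. The identity of $U$ corresponds to $\eta$.

By [L2, Sect.~4.7.1], $Z$ is a monoid, and monoid maps $X\to Z$ are the same as actions of $X$ on $U$. A map $(\cO,m)\to(\cO',m')$ gives a functor $\Alg(\cO')\to\Alg(\cO)$ over $\Seg_d$, along which actions restrict. By the Yoneda lemma, the monoid $Z$ is functorial in $(\cO,m)$. On the underlying Segal spaces this functoriality is induced by $M\to M'$. Now apply Section \ref{segal} and Proposition \ref{cocell}.
\end{proof}

\section{\sc The delooping}

Put $Z_0=Z([0])$. This is the monoid $\Nat(y,M)\simeq\Nat(U,U)$.

\subsection{\sc The first $d$ deloopings}

\begin{lemma}\label{constant}
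Let $Y\in\Seg_d$ and $T\in\Theta_d$. Every fibre of the restriction map $\Fun(T,Y)\to\Fun(\sk T,Y)$ is a constant cellular space.
\end{lemma}

\begin{proof}
By (S1), $T$ is obtained in $\Seg_d$ from $\sk T$ by attaching one copy of $D$ along $\partial D$ for each tip. By (S2), our fibre is a product of fibres of $\Fun(D,Y)\to\Fun(\partial D,Y)$. Let $H$ be the fibre of the latter map over $v\colon\partial D\to Y$.

For $R\in\Theta_d$, the space $H(R)$ consists of the extensions to $R\times D$ of the composite
$$
u\colon R\times\partial D\longrightarrow\partial D\xrightarrow{\ v\ }Y.
$$
By Lemma \ref{ext}(1), it is the limit of $N_u$ over $\Mk(R)^\op$. The functor $N_u$ is the pullback of $N_v$ along $\Mk(R)\to\Mk([0])$.

The category $\Mk([0])$ has the terminal object $D$. The map from a marked tree $(S,i)$ to $D$ has the tight section $i$. So $N_v$ inverts this map by Lemma \ref{ext}(2), and $N_v$ is constant with value $H([0])$.

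By Key-lemma \ref{key}, $\Mk(R)$ has the homotopy type of the poset $P(R)$, which has a greatest element. So $\Mk(R)$ is contractible, and $H([0])\to H(R)$ is an equivalence.
\end{proof}

\begin{prop}\label{dloops}
There is a natural equivalence $\Omega^dZ_0\simeq\Tot'\cO$. The resulting map $\Omega^dZ_0\to\Tot\cO$ is a map of $E_{d+1}$-algebras.
\end{prop}

\begin{proof}
Let $\Phi$ be the fibre of $Z\to Z^{\sk}$ over the base point. It is a limit of fibres of the maps $\Fun(T,M_{T'})\to\Fun(\sk T,M_{T'})$. By Lemma \ref{constant}, $\Phi$ is constant.

By (S1), the space $\Map(\sk T,M_{T'})$ depends only on the $k$-morphisms of $M_{T'}$ with $k<d$, so it is a set. Hence $Z^{\sk}([0])$ is a set, and $\Phi([0])$ is a union of components of $Z_0$ containing $\eta$. Since $d\ge1$, we get $\omega\Phi\simeq\Omega^dZ_0$. On the other hand, $\omega$ preserves fibres, so $\omega\Phi\simeq\Tot'\cO$ by Proposition \ref{cocell}.

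The map $\Phi\to Z$ is the restriction of the canonical map to $Z$ from the constant cellular space with value $Z_0$. The latter is a map of monoids in $\Seg_d$. So $\omega$ takes it to a map of $E_{d+1}$-algebras.
\end{proof}

\subsection{\sc The last delooping}

\begin{prop}\label{oneloop}
There is a natural fibre sequence of monoids
$$
\Omega\Map(\one,\cO)\longrightarrow Z_0\longrightarrow G,
$$
in which a union of components of $G$ containing the unit is equivalent to $\cO(D)$, pointed by the operadic unit.
\end{prop}

\begin{proof}
Let $j\colon\Tin\to\Theta_d$ be the inclusion. By Proposition \ref{ff}, $\Map(\one,\cO)$ is a fibre of
$$
\Map_{\Tin/}(\Theta_d,\Theta[\cO])\longrightarrow\Map_{\Tin/}(\Theta_d,\Theta_d).
$$
The target is a set, because $\Theta_d$ has no non-trivial isomorphisms. So $\Omega\Map(\one,\cO)$ is the loop space of the source at $s$. This is the fibre over the identity of the map of monoids
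$$
\Nat(s,s)\longrightarrow\Nat(sj,sj).
$$
Here we use that a transformation in this fibre is invertible, since $j$ is surjective on objects.

Both $\Nat(s,s)$ and $Z_0$ are the limit of the spaces $\Theta[\cO](T,T')$ over the twisted arrows of $\Theta_d$. This identification takes a transformation $s\to s$ to the induced endomorphism of $U=s^*$. So it is an equivalence of monoids $\Nat(s,s)^\op\simeq Z_0$. Put $G=\Nat(sj,sj)^\op$, and identify the loop space with its opposite by reversing loops. We obtain the required fibre sequence.

It remains to describe $G$. Since the $M_T$ are Segal, $G$ is the space of maps of globular spaces $T^*\to M_T$ which are natural in $T\in\Tin$. The functor $T\mapsto T^*$ on $\Tin$ is left Kan extended from the globes. So $G$ is the limit of the spaces $\Theta[\cO](D_k,D_l)$ over the inert twisted arrows $D_k\to D_l$.

This limit maps to the corresponding limit for $\Theta_d$, which is a set. The fibre over the identity is therefore a union of components of $G$. By \eqref{theoryhom}, it is the limit of a diagram whose value is a point for $k<d$, and is $\cO(D)$ at $\id_D$. The twisted arrow $\id_D$ receives no morphisms except its identity, so this limit is $\cO(D)$.
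\end{proof}

\subsection{\sc Proof of Theorem 1}
The $E_{d+1}$-structure is given by Proposition \ref{center}. Apply $\Omega^d$ to the sequence of Proposition \ref{oneloop}. We get a fibre sequence
$$
\Omega^{d+1}\Map(\one,\cO)\longrightarrow\Omega^dZ_0\longrightarrow\Omega^d\cO(D),
$$
whose first map is a map of $E_{d+1}$-algebras. By Proposition \ref{dloops}, the middle term is $\Tot'\cO$, and its map to $\Tot\cO$ is also a map of $E_{d+1}$-algebras.

If $\cO$ is reduced, then $\Omega^d\cO(D)$ and $\lim_{\Theta_{d-1}}\cO^\bullet$ are contractible. So both maps are equivalences.
\qed

\section{\sc Proof of Proposition \ref{ff}}\label{proofff}

The argument follows the pattern of the correspondence between monads and theories [BG, HM].

Represent $\cP$ by a simplicial $d$-operad which is free in each simplicial degree. Then $\cP$ is the colimit of the discrete operads $\cP_n$, and the $\infty$-category $\Theta[\cP]$ is the colimit of the categories $\Theta[\cP_n]$. Both sides of the statement take these colimits to limits. So we may assume that $\cP$ is the free $d$-operad on a collection of sets $E(T)$.

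\subsection{\sc A presentation by generators}
Let $\cK_0$ be the pushout of $\Tin\leftarrow\Theta_{d-1}^{\mathrm{int}}\to\Theta_{d-1}$ in $\Cat$. Let $J$ be the poset of the $2d+1$ elements of the globular set $D^*$, and let $\partial J$ be the complement of its top element. The globes give a diagram $J\to\Tin$.

For each $T$, the iterated sources and targets of the total cell form a cocone on $\partial J$ with vertex $T$. By the active--inert factorization, this cocone is the composite of a map of $\partial J$-diagrams in $\Theta_{d-1}$ with a cocone in $\Tin$. So it is defined in $\cK_0$. For each $e\in E(T)$ we adjoin to $\cK_0$ an arrow $e\colon D\to T$ with this boundary, by taking the pushout along
$$
J\amalg_{\partial J}(\partial J)^{\triangleright}\longrightarrow J^{\triangleright}.
$$
Let $\cK$ be the resulting $\infty$-category. It lies under $\Tin$ and over $\Theta_d$, each arrow $e$ lying over a total cell.

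By \eqref{theoryhom}, $\Theta[\cO](S,T)=\Theta_d(S,T)$ for degenerate $S$. So a functor $\cK\to\Theta[\cO]$ under $\Tin$ and over $\Theta_d$ is uniquely determined on $\cK_0$, and the space of choices for the image of $e\in E(T)$ is $\cO(T)$. The space of such functors is thus
$$
\prod_T\cO(T)^{E(T)}\simeq\Map(\cP,\cO).
$$
In particular, the generators define a functor $\kappa\colon\cK\to\Theta[\cP]$. It is enough to prove that
\begin{equation}\label{restrict}
\kappa^*\colon\Map_{\Tin/}(\Theta[\cP],\Theta[\cO])\longrightarrow\Map_{\Tin/}(\cK,\Theta[\cO])
\end{equation}
is an equivalence for every $\cO$. Indeed, comparing with the case $\cO=\one$ then gives an equivalence on the spaces of functors over $\Theta_d$.

\subsection{\sc Free models}
Call a presheaf on $\cK$ a \emph{model} if its restriction to $\Tin$ is Segal. Segal presheaves on $\Tin$ are the same as globular spaces. So a model consists of the following data:
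\begin{itemize}
\item[(a)] an object $A\in\Seg_{d-1}$, which we call the skeleton;
\item[(b)] a space of cells, lying over the space of parallel pairs of $(d-1)$-morphisms of $A$;
\item[(c)] for each $e\in E(T)$, an operation which takes a diagram of shape $T$ to a cell, whose boundary is the composite in $A$ of the boundary of the diagram.
\end{itemize}
There are no relations between the operations. Since $\cP$ is free, the models in sets are exactly the $\cP$-algebras in sets.

We claim that the free model on a globular set $\Gamma$ is discrete. Let $A$ be the free strict $(d-1)$-category on the part of $\Gamma$ of dimension $<d$. For any model $Y$, a map $\Gamma\to Y$ determines a unique map from $A$ to the skeleton of $Y$, by (S1). The cells and the operations of $Y$ pull back along this map. So it is enough to find the free model among those with skeleton $A$.

The latter are the algebras in spaces for a set of sorts and a set of operations of finite arity, with no relations. The free algebra for such a signature is built by coproducts, finite products and one sequential colimit. On a set of generators it is therefore the set of terms. This proves the claim.

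Being discrete, the free model on $\Gamma$ is the free $\cP$-algebra on $\Gamma$. For $\Gamma=T^*$, formula \eqref{freealg} shows that this algebra is $\kappa^*h_T$. Thus for every model $Y$ the right Kan extension along $\kappa$ satisfies
$$
(\kappa_*Y)(T)=\Map(\kappa^*h_T,Y)\simeq\Map(T^*,Y)\simeq Y(T).
$$
So the counit $\kappa^*\kappa_*Y\to Y$ is an equivalence. The functor $\kappa^*$ is conservative, since $\kappa$ is surjective on objects. Hence $\kappa^*$ is an equivalence from $\Alg(\cP)$ to the $\infty$-category of models.

\subsection{\sc End of the proof}
Let $\mathcal T$ be either $\cK$ or $\Theta[\cP]$. Every object of $\mathcal T$ comes from $\Tin$. By the Yoneda lemma, a functor $\mathcal T\to\Theta[\cO]$ under $\Tin$ is therefore the same as a lift of
$$
\Theta[\cO]\longrightarrow\{\text{presheaves on }\Tin\},\qquad R\longmapsto h_R|_{\Tin},
$$
to presheaves on $\mathcal T$. The presheaves $h_R|_{\Tin}$ are Segal. So such a lift takes values in models if $\mathcal T=\cK$, and in $\Alg(\cP)$ if $\mathcal T=\Theta[\cP]$. We have shown that $\kappa^*$ identifies these two $\infty$-categories over presheaves on $\Tin$. Hence \eqref{restrict} is an equivalence.
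\qed

\section{\sc Applications}

\subsection{\sc Proof of Theorem 2(i)}
We reduce to the case of spaces by passing to slice categories, enlarging the universe if necessary.

The functors $\cO\mapsto\cO^\bullet$ and $\cO\mapsto\Tot\cO$ preserve limits, because $\cO^\bullet(T)\simeq\cO(T)$ naturally. The $\infty$-category $\Cat$ is the full subcategory of simplicial spaces defined by the Segal and completeness conditions, which are limit conditions. Applying the two functors in each simplicial degree, we extend them to multiplicative $d$-operads in $\Cat$. The totalization of such an operad is an $E_{d+1}$-monoidal $\infty$-category.

A commutative monoid $A$ in $\cS$ or in $\Cat$ defines a constant $d$-operad $\underline A$. Its multiplication is given by the unit of $A$.

\begin{lemma}\label{comm}
The functor $\underline A^\bullet$ is constant, and $\Tot\underline A\simeq A$ as $E_{d+1}$-algebras, naturally in $A$.
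\end{lemma}

\begin{proof}
It is enough to treat $\cS$. A morphism of $\Theta_d$ gives a natural endomorphism of the underlying space of $A$, that is, a point of the free commutative monoid $\coprod_nB\Sigma_n$. By Remark \ref{formulas} it is the identity for $A=\mathbb N$. So it lies in the contractible component $B\Sigma_1$, and it is an equivalence for all $A$. Since $\Theta_d$ has a terminal object, $\underline A^\bullet$ is constant and its limit is $A$.

The functor $A\mapsto\Tot\underline A$ preserves products, and $A$ is a commutative monoid in commutative monoids. So the $E_{d+1}$-structure on $A$ commutes with its $E_\infty$-structure. By the Eckmann--Hilton argument [L2, Sect.~3.2.4], it is the restriction of the $E_\infty$-structure.
\end{proof}

Now let $\cO$ be a multiplicative $d$-operad in $\cV$. The assignment $v\mapsto(\cV_{/v}\to\cV)$ is lax symmetric monoidal. So the slices $\cV_{/\cO(T)}$ form a multiplicative $d$-operad $\cV_{/\cO}$ in $\Cat$, with a map to $\underline\cV$.

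By Lemma \ref{comm}, $(\cV_{/\cO})^\bullet$ is a $\Theta_d$-diagram of representable right fibrations over $\cV$. This is the same as a functor $\cO^\bullet\colon\Theta_d\to\cV$, and its values are the $\cO(T)$. Passing to totalizations, we see that the projection
$$
\cV_{/\Tot\cO}\simeq\Tot(\cV_{/\cO})\longrightarrow\Tot\underline\cV\simeq\cV
$$
is an $E_{d+1}$-monoidal functor, for the usual structure on $\cV$. The terminal object of an $E_{d+1}$-monoidal $\infty$-category has a unique $E_{d+1}$-algebra structure [L2, Sect.~3.2.2]. Its image under the projection is $\Tot\cO$.
\qed

\vspace{2mm}
By construction, $\cO\mapsto\cO^\bullet$ commutes with symmetric monoidal functors. Taking the fibre over the unit object $I\in\cV$, we also get
\begin{equation}\label{points}
\Map(I,\cO^\bullet)\simeq\Map(I,\cO)^\bullet.
\end{equation}

\begin{remark}
For a strict multiplication on a dg $d$-operad, apply the construction to the ordinary category of complexes and then pass to the derived category. We see that $\cO^\bullet$ is the strict functor described in Remark \ref{formulas}. In particular, $\Hoch_1(C)$ is the usual Hochschild complex of a dg category $C$.
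\end{remark}

\subsection{\sc Proof of Theorem 2(ii)}
For an augmented Artinian commutative dg $\kk$-algebra $B$, put
$$
\Def(B)=\fib_m\big(\Map(\one,\cO\otimes B)\to\Map(\one,\cO)\big).
$$
This is the space of deformations of $m$ over $B$. The functor $\Def$ preserves pullbacks. The tangent spectrum $\mathfrak t$ is formed by the spaces $\Def(\kk\oplus\kk[n])$, $n\ge0$.

Let $\cO_B=\Map(\kk,\cO\otimes B)$. This is a $d$-operad in spaces, with a multiplication induced by $m$. By adjunction, $\Map(\one,\cO\otimes B)\simeq\Map(\one,\cO_B)$. By \eqref{points}, applied to $B$-modules, $\cO_B^\bullet\simeq\Map(\kk,\cO^\bullet\otimes B)$.

Apply Theorem 1 to $\cO_B$ and to $\cO_\kk$, and take the fibres of the map between the two sequences. For $B=\kk\oplus\kk[n]$ we get a fibre sequence
$$
\Omega^{d+1}\Def(\kk\oplus\kk[n])\longrightarrow\Map\big(\kk,(\Tot'\cO)[n]\big)\longrightarrow\Map\big(\kk,\cO(D)[n-d]\big).
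$$
It is natural in $B$. So these sequences, for all $n$, form the required fibre sequence of spectra.
\qed

\subsection{\sc Proof of Theorem 3}
Let $\mathrm{Fin}_*$ be the category of pointed finite sets. A map $\phi\colon S\to T$ gives a pointed map $|T|_+\to|S|_+$, whose fibre over a tip $i$ is $|T_{\phi(i)}|$. This defines a functor $\Theta_d^\op\to\mathrm{Fin}_*$. We use the following theorem of Barwick [Bar]: for a symmetric $\infty$-operad $P^\otimes$, the $E_d$-algebras in $P^\otimes$ are the same as the functors $\Theta_d^\op\to P^\otimes$ over $\mathrm{Fin}_*$ which take inert maps to inert maps.

Let $P^\otimes$ be the category of operators of $P$, and let $\Des P$ be the desymmetrisation of $P$. By \eqref{theoryhom},
$$
\Theta[\Des P]^\op\simeq\Theta_d^\op\times_{\mathrm{Fin}_*}P^\otimes.
$$
Since $P(1)\simeq*$, the projection of this category to $\Theta_d^\op$ is an equivalence over the inert maps. So the conditions on inert maps are automatic, both in Proposition \ref{ff} and in Barwick's theorem. Together these give
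$$
\Map(\one,\Des P)\simeq\Map(E_d,P).
$$
Thus a map $E_d\to P$ is a multiplication on $\Des P$. This $d$-operad is reduced, so Theorem 1 gives the first claim.

The second claim follows from the theorem of Boavida de Brito and Weiss [BW]: for $n\ge d+3$, the homotopy fibre of the map from long embeddings $\mathbb R^d\to\mathbb R^n$ to long immersions is $\Omega^{d+1}\Map(E_d,E_n)$.
\qed

\appendix
\section{\sc Conventions on Batanin operads}

We use the $(d-1)$-terminal $d$-operads of [Ba2, Sect.~5]. A map of $d$-level trees $T\to S$ is the same as an active map $S\to T$ in $\Theta_d$, and its fibre over a tip $i$ is the subdiagram $T_{\phi(i)}$, where $\phi$ is the active map. So a $d$-operad $\cO$ in a symmetric monoidal category consists of objects $\cO(T)$, $T\in\Theta_d$, a unit $I\to\cO(D)$, and compositions
$$
\cO(S)\otimes\bigotimes_{i\in|S|}\cO(T_{\phi(i)})\longrightarrow\cO(T)
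$$
for the active maps $\phi\colon S\to T$, subject to associativity and unit axioms. The operad $\one$ has all its components equal to $I$. A dg $d$-operad is \emph{contractible} if it is equipped with an equivalence to $\one$. The \emph{desymmetrisation} of a symmetric operad $P$ is given by $(\Des P)(T)=P(|T|)$.

The $d$-operads are the algebras over a colored operad in sets. This colored operad is $\Sigma$-free, since each of its operations has an underlying planar tree whose vertices are labelled by the inputs; see [Ba2, BB]. For a symmetric monoidal $\infty$-category $\cV$, we denote by $\Op(\cV)$ the $\infty$-category of its algebras in $\cV$. By $\Sigma$-freeness, the free objects of $\Op(\cS)$ on collections of sets are discrete. So $\Op(\cS)$ is the $\infty$-category of the projective model structure on simplicial $d$-operads [L1, Sect.~5.5.9], and $\Map(\one,\cO)$ is the usual derived mapping space.

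Let $A$ be a strict $(d-1)$-category. Suppose we are given a complex, or a set, $C(v)$ for each parallel pair $v\colon\partial D\to A$. The \emph{endomorphism operad} of $C$ is
$$
\End_C(T)=\prod_{x\colon\sk T\to A}\Hom\Big(\bigotimes_{i\in|T|}C(x\circ\partial i),\ C(x\circ\partial T)\Big),
$$
where $\partial i$ and $\partial T$ are the boundaries of the tip $i$ and of the total cell. An $\cO$-algebra structure on $(A,C)$ is a map $\cO\to\End_C$. The $\one$-algebras are the strict $d$-categories, enriched in the top dimension.

For a $d$-operad $\cO$ in sets, the free $\cO$-algebra on a globular set $\Gamma$ has as $A$ the free strict $(d-1)$-category on the part of $\Gamma$ of dimension $<d$. Its set of cells is [Ba1]
\begin{equation}\label{freealg}
\coprod_{T\in\Theta_d}\cO(T)\times\Hom(T^*,\Gamma).
\end{equation}

\end{document}
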